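\documentclass[a4paper,12pt]{article}
\usepackage[a4paper, total={7in, 10in}]{geometry}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\gen}[1]{\langle {#1} \rangle}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{repfirst}{Theorem \ref{thm:C}}
\newtheorem*{repsecond}{Theorem \ref{thm:Ctilde}}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A Short Proof of Convexity for the $k=m=2$ Amplituhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $k=m=2$ amplituhedron is a set of lines in projective three-space. Mazzucchelli and Pratt showed that it is cut out of the Grassmannian by the exterior cyclic polytope, and even by the Schubert facets of that polytope alone. We give a short proof of both statements, for all positive external data. We lift a line to the non-negative Grassmannian by an explicit formula. The formula needs one negative twistor coordinate, and the Pl\"ucker relation supplies it. The only tools are linear algebra and the compactness of the non-negative Grassmannian.
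\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A point of the real Grassmannian $\Gr(2,n)$ is the projective class $[c]$ of a nonzero decomposable bivector $c=\sum_{a<b}c_{ab}\,e_a\wedge e_b$ in $\bigwedge^2\bR^n$. Call a bivector \emph{non-negative} if all $c_{ab}\geq 0$. The non-negative decomposable bivectors give the compact set $\Gr_{\geq0}(2,n)$. Now let $n\geq4$, and let $Z$ be a real $4\times n$ matrix which is \emph{positive}, meaning that its maximal minors are positive. The \emph{amplituhedron} $\cA_{2,2,n}(Z)$ of Arkani-Hamed and Trnka \cite{AHT} is the image of
\begin{equation}\label{eq:map}
    \Gr_{\geq0}(2,n)\to\Gr(2,4)\subset\bP^5\,,\qquad [c]\mapsto[\wedge^2Z(c)]\,.
\end{equation}
Implicit in this definition is the standard fact that $\wedge^2Z(c)\neq0$; see \cite[Lemma 15.6]{Lam16}.

If we no longer ask $c$ to be decomposable, the image is the \emph{exterior cyclic polytope} $C_{2,2,n}(Z)$ of Mazzucchelli and Pratt \cite{MP}. It is the projectivization of the cone generated by the bivectors $Z_a\wedge Z_b$ with $a<b$, where $Z_1,\dots,Z_n$ are the columns of $Z$. A facet is \emph{Schubert} if its hyperplane meets $\Gr(2,4)$ in the set of lines incident to a fixed line. Imposing only the Schubert facet inequalities gives a larger set $\widetilde C_{2,2,n}(Z)$. We drop the subscripts from now on. The definitions give
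\begin{equation}\label{eq:easy}
    \cA(Z)\ \subset\ \Gr(2,4)\cap C(Z)\ \subset\ \Gr(2,4)\cap\widetilde C(Z)\,.
\end{equation}

\begin{eg}[The case $n=4$]
Take $Z$ to be the identity. Then $C(Z)$ is the coordinate simplex in $\bP^5$, all six of its facets are Schubert, and each set in \eqref{eq:easy} is $\Gr_{\geq0}(2,4)$.
\end{eg}

The main theorem of \cite{MP}, Theorem 6.12 there, says that both inclusions in \eqref{eq:easy} are always equalities. In particular the amplituhedron is \emph{extendably convex}: it is the trace on the Grassmannian of a convex set. We prove the theorem in two parts.

\begin{repfirst}
    If $Z$ is a positive $4\times n$ matrix, then $\cA(Z)=\Gr(2,4)\cap C(Z)$.
\end{repfirst}

\begin{repsecond}
    If $Z$ is a positive $4\times n$ matrix, then $\cA(Z)=\Gr(2,4)\cap \widetilde C(Z)$.
\end{repsecond}

The argument in \cite{MP} is topological; see also \cite{Maz} for a later discussion of the result. It shows that the intersection with each polytope is the closure of its interior and that this interior is connected, and then it compares boundaries. Along the way it classifies the Schubert facets using the circuits of the matroid of $\wedge^2Z$, and locates the singular points of their hyperplane sections. It also relies on the algebraic boundary of the amplituhedron \cite{RST} and on the fact that the non-negative Grassmannian is a ball \cite{GKL}.

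None of this is needed here. A decomposable $Y=\sum c_{ab}\,Z_a\wedge Z_b$ satisfies
\[
    0=Y\wedge Y=\sum_{a<b}c_{ab}\,Y\wedge Z_a\wedge Z_b\,.
\]
So if all $c_{ab}$ are positive, one of the \emph{twistor coordinates} $Y\wedge Z_a\wedge Z_b$ is negative. Given such a coordinate, we write down a preimage of $[Y]$ under \eqref{eq:map}. To reach the points where some $c_{ab}$ vanish, we keep $Y$ fixed and move $Z$ slightly. The proof for $\widetilde C(Z)$ is the same, with a telescoping sum in place of $Y\wedge Y$.

Several ingredients have earlier sources, although we prove all of them below. The preimage in Lemma~\ref{lem:lift} is the ``Kermit'' parametrization from physics; see \cite{AHTT} and \cite[Section 2.3]{HLTZ}. That lemma is a form, allowing zeros, of one direction of the sign-flip description of the amplituhedron. This description was conjectured in \cite{AHTT} and proved for $m=2$ in \cite[Theorem 5.1]{PSW}. The inequalities in Lemma~\ref{lem:facets} appear in \cite{AHTT} and \cite[Corollary 4.10]{ELPSTW}, and they are identified as facets in \cite[Theorem 5.5]{MP}. Physicists use them as an equivalent of the sign-flip condition \cite{ALST}. The telescoping sum is momentum conservation in the twistor variables of Hodges \cite{Hodges}, with $Y$ as the line at infinity. Smoothing by a Gaussian matrix is a classical device of total positivity \cite{Whitney}, and Lam \cite{Lam26} moves $Z$ by totally positive matrices to produce nested amplituhedra. Our contribution is the direct route from these ingredients to the two theorems.

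\medskip
Section~\ref{sec:review} fixes notation and records how we deform $Z$. Section~\ref{sec:convexity} contains the lifting formula and the proof of Theorem~\ref{thm:C}. Section~\ref{sec:schubert} treats the Schubert facets and proves Theorem~\ref{thm:Ctilde}. We close with two questions in Section~\ref{sec:open}.

\section{Review of twistors and positive matrices}
\label{sec:review}

Extend the columns of $Z$ to all integer indices by $Z_{t+n}=-Z_t$. Angle brackets denote the wedge product of their arguments in $\bigwedge^4\bR^4=\bR$, and an integer $t$ inside a bracket stands for $Z_t$. For instance, $\gen{Y,a,b}=Y\wedge Z_a\wedge Z_b$. When $Y=u\wedge v$ is nonzero, we also write $Y$ for the plane spanned by $u$ and $v$.

The shifted matrix $(Z_2,\dots,Z_{n+1})$ is positive, because $\gen{a_1,a_2,a_3,n+1}=\gen{1,a_1,a_2,a_3}$. Repeating the shift gives
\begin{equation}\label{eq:pos}
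    \gen{a_1,a_2,a_3,a_4}\geq0\qquad\text{for } a_1\leq a_2\leq a_3\leq a_4\leq a_1+n\,,
\end{equation}
and the bracket is positive when all four inequalities between the indices are strict.

The shift comes from the linear map $(e_1,\dots,e_n)\mapsto(e_2,\dots,e_n,-e_1)$, which permutes the bivectors $e_a\wedge e_b$ with $a<b$. Hence it does not change $\cA(Z)$, and the generators $Z_a\wedge Z_b$ may be indexed by the pairs $a<b$ in any window of $n$ consecutive integers. Define linear forms
\[
    d_t(Y):=\gen{Y,t,t+1}\,.
\]
Then $d_{t+n}=d_t$ and $d_n(Y)=\gen{Y,1,n}$. Using \eqref{eq:pos} in the window that starts at $t$, we get
\begin{equation}\label{eq:d}
    d_t(Z_a\wedge Z_b)\geq0\qquad\text{for all $t$ and all } 1\leq a<b\leq n\,.
\end{equation}

For $0<\eps<1$, let $G_\eps$ be the $n\times n$ matrix with entries $\eps^{(a-i)^2}$. It tends to the identity as $\eps\to0$.

\begin{lemma}[Deformation]\label{lem:deform}
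The following hold.
\begin{enumerate}
    \item If $c\neq0$ is a non-negative bivector, then every coordinate of $\wedge^2G_\eps(c)$ is positive.
    \item If $Z$ is positive and is a limit of positive matrices $Z'$ with $[Y]\in\cA(Z')$, then $[Y]\in\cA(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
    The entries of $\wedge^2G_\eps$ are the $2\times2$ minors of $G_\eps$. The one in rows $a<b$ and columns $i<j$ is $\eps^{(a-i)^2+(b-j)^2}\big(1-\eps^{2(b-a)(j-i)}\big)>0$, which gives the first claim. For the second, choose a preimage of $[Y]$ in $\Gr_{\geq0}(2,n)$ for each $Z'$ and pass to a convergent subsequence. The map \eqref{eq:map} is continuous in the pair $(Z,[c])$, so the limit is a preimage of $[Y]$ for $Z$.
\end{proof}

\section{Convexity of the amplituhedron}
\label{sec:convexity}

The construction in this section has a simple picture. Projecting from $Z_1$ turns $Z_2,\dots,Z_n$ into a convex polygon. A negative twistor coordinate $\gen{Y,1,b}$ forces the image of the line $Y$ to cross two edges of this polygon, at points $P$ and $Q$. We expand $Y$ in terms of $Z_1$, $P$ and $Q$.

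\begin{lemma}[Lifting]\label{lem:lift}
    Let $Y\in\bigwedge^2\bR^4$ be decomposable. Suppose that $d_t(Y)\geq0$ for all $t$, and that $\gen{Y,a,b}<0$ for some $1\leq a<b\leq n$. Then $[Y]\in\cA(Z)$.
\end{lemma}

\begin{proof}
    After shifting we may take $a=1$. Consider the linear form $f(x):=\gen{Y,1,x}$ on $\bR^4$, and put $f_t:=f(Z_t)$. We have $f_2=d_1(Y)\geq0$, $f_b<0$ and $f_n=d_n(Y)\geq0$. So there are indices $1<i<b\leq j<n$ with
    \[
        f_i\geq0>f_{i+1}\qquad\text{and}\qquad f_j<0\leq f_{j+1}\,.
    \]
    Define two vectors in $\bR^n$ with non-negative entries,
    \[
        p:=-f_{i+1}\,e_i+f_i\,e_{i+1}\,,\qquad q:=f_{j+1}\,e_j-f_j\,e_{j+1}\,,
    \]
    and let $P:=Zp$ and $Q:=Zq$. Then $f(P)=f(Q)=0$. The coefficient of $e_i$ in $p$ and that of $e_{j+1}$ in $q$ are positive. Expanding and applying \eqref{eq:pos} therefore gives
    \begin{equation}\label{eq:three}
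        \gen{1,P,j,j+1}>0\,,\qquad\gen{1,i,i+1,Q}>0\,,\qquad\gen{1,P,b,Q}>0\,.
    \end{equation}
    By the last inequality, $Z_1,P,Q$ are independent, so they are a basis of the hyperplane $\ker f$. This hyperplane contains the plane $Y$. Hence
    \[
        Y=\alpha\,Z_1\wedge P+\beta\,Z_1\wedge Q+\gamma\,P\wedge Q
    \]
    for some real $\alpha,\beta,\gamma$. Wedging with $Z_j\wedge Z_{j+1}$, with $Z_i\wedge Z_{i+1}$ and with $Z_1\wedge Z_b$ isolates one coefficient at a time:
    \[
        d_j(Y)=\alpha\,\gen{1,P,j,j+1}\,,\qquad d_i(Y)=\beta\,\gen{1,i,i+1,Q}\,,\qquad f_b=-\gamma\,\gen{1,P,b,Q}\,.
    \]
    By \eqref{eq:three} we get $\alpha,\beta\geq0$ and $\gamma>0$. Now set
    \[
        c:=\alpha\,e_1\wedge p+\beta\,e_1\wedge q+\gamma\,p\wedge q=\gamma^{-1}\,(\gamma p+\beta e_1)\wedge(\gamma q-\alpha e_1)\,.
    \]
    The first expression shows that $\wedge^2Z(c)=Y$. It also shows that $c$ is non-negative, since $1<i<i+1\leq j$. The second shows that $c$ is decomposable.
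\end{proof}

\begin{theorem}\label{thm:C}
    If $Z$ is a positive $4\times n$ matrix, then $\cA(Z)=\Gr(2,4)\cap C(Z)$.
\end{theorem}

\begin{proof}
    One inclusion is in \eqref{eq:easy}. For the other, let $Y=\wedge^2Z(c)$ be nonzero and decomposable, with $c$ non-negative. For small $\eps$ the matrix $Z':=ZG_\eps^{-1}$ is positive, and
    \[
        Y=\sum_{a<b}c'_{ab}\,Z'_a\wedge Z'_b\,,\qquad\text{where } c':=\wedge^2G_\eps(c)\,.
    \]
    Every $c'_{ab}$ is positive by Lemma~\ref{lem:deform}(1). By \eqref{eq:d} for $Z'$, we have $\gen{Y,Z'_t,Z'_{t+1}}\geq0$ for all $t$. Moreover,
    \[
        0=Y\wedge Y=\sum_{a<b}c'_{ab}\,\gen{Y,Z'_a,Z'_b}\,.
    \]
    These brackets do not all vanish, because $Y\neq0$ and the $Z'_a\wedge Z'_b$ span $\bigwedge^2\bR^4$. So one of them is negative, and $[Y]\in\cA(Z')$ by Lemma~\ref{lem:lift}. Let $\eps\to0$ and apply Lemma~\ref{lem:deform}(2).
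\end{proof}

\section{Schubert hyperplanes}
\label{sec:schubert}

\subsection{A family of facets}

We now exhibit some Schubert facets. We will not need to know whether there are others. Let
\[
    W_t(x):=\gen{x,t-1,t,t+1}\,,\qquad H_t:=\ker W_t={\rm span}(Z_{t-1},Z_t,Z_{t+1})\,.
\]
Up to sign, the $W_t$ are the columns of the twist of $Z$. Any four of $Z_1,\dots,Z_n$ are independent. Hence $H_1,\dots,H_n$ are distinct, and
\begin{equation}\label{eq:HHH}
    H_{t-1}\cap H_t\cap H_{t+1}={\rm span}(Z_{t-1},Z_t)\cap H_{t+1}=\bR Z_t\,.
\end{equation}
In particular $W_1,\dots,W_n$ span the dual of $\bR^4$. Let $\ell_{ij}:=W_i\wedge W_j$ be the linear form on $\bigwedge^2\bR^4$ with
\[
    \ell_{ij}(u\wedge v)=W_i(u)W_j(v)-W_i(v)W_j(u)\,.
\]
It is written $\gen{Y\,\overline{ij}}$ in \cite{MP}. As $W_{t+n}=-W_t$, we have $\ell_{ij}=\ell_{j,i+n}$. So the forms $\ell_{ij}$ too may be indexed by the pairs $i<j$ in any window of $n$ consecutive integers. For adjacent indices,
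\begin{equation}\label{eq:adjacent}
    \ell_{t,t+1}=\gen{t-1,t,t+1,t+2}\,d_t\,.
\end{equation}
Indeed, both sides vanish on every $Z_t\wedge x$ and $Z_{t+1}\wedge x$, and both take the value $\gen{t-1,t,t+1,t+2}^2$ on $Z_{t-1}\wedge Z_{t+2}$.

\begin{lemma}[Schubert facets]\label{lem:facets}
    For $1\leq i<j\leq n$, the inequality $\ell_{ij}\geq0$ defines a Schubert facet of $C(Z)$.
\end{lemma}

\begin{proof}
    We first check that all the $\ell_{ij}$ are non-negative on a given generator $Z_a\wedge Z_b$, with $1\leq a<b\leq n$. Use the window $a-1\leq i<j\leq a+n-2$. Put $A_t:=W_t(Z_a)$ and $B_t:=W_t(Z_b)$, so that $\ell_{ij}(Z_a\wedge Z_b)=A_iB_j-B_iA_j$. By \eqref{eq:pos},
    \[
        A_t=0 \text{ and } B_t\leq0\quad\text{for } a-1\leq t\leq a+1\,,\qquad A_t>0\quad\text{for } a+2\leq t\leq a+n-2\,.
    \]
    Here $B_t=-\gen{t-1,t,t+1,b}\leq0$ because $t\leq b\leq t+n$. If $i\leq a+1$, then $A_iB_j-B_iA_j=-B_iA_j\geq0$. Suppose instead that $i\geq a+2$. By \eqref{eq:adjacent} and \eqref{eq:d} we have $A_tB_{t+1}-B_tA_{t+1}\geq0$, so the ratio $B_t/A_t$ is non-decreasing for $a+2\leq t\leq a+n-2$. Again $A_iB_j-B_iA_j\geq0$.

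    The form $\ell_{ij}$ is nonzero, since $H_i\neq H_j$, and it vanishes on $\bigwedge^2H_i+\bigwedge^2H_j$. This space is spanned by generators of the cone and has dimension $3+3-1=5$, so we have a facet. Finally, $\ell_{ij}$ vanishes on a plane $Y$ exactly when $Y$ meets the plane $H_i\cap H_j$ nontrivially. Thus the facet is Schubert.
\end{proof}

\subsection{Intersection with the Schubert polytope}

The next lemma does the job that $Y\wedge Y=0$ did in Theorem~\ref{thm:C}.

\begin{lemma}\label{lem:strict}
    If $Y$ is decomposable and $\ell_{ij}(Y)>0$ for all $1\leq i<j\leq n$, then $[Y]\in\cA(Z)$.
\end{lemma}

\begin{proof}
    Abbreviate $d_t=d_t(Y)$. All $d_t$ are positive, by \eqref{eq:adjacent} and $\ell_{n,n+1}=\ell_{1n}$. Write $Y=u\wedge v$, and let $y:=W_1(u)\,v-W_1(v)\,u$. This vector lies in the plane $Y$, and $W_t(y)=\ell_{1t}(Y)$. Put $g_t:=\gen{y,1,t,t+1}$, so that $g_1=g_n=0$. Cramer's rule for the five vectors $y,Z_1,Z_{t-1},Z_t,Z_{t+1}$ reads
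    \[
        \gen{1,t-1,t,t+1}\,y-W_t(y)\,Z_1+g_t\,Z_{t-1}-\gen{y,1,t-1,t+1}\,Z_t+g_{t-1}\,Z_{t+1}=0\,.
    \]
    Apply the form $x\mapsto\gen{Y,x,t}$, which kills $y$ and $Z_t$. The result is $\ell_{1t}(Y)\,\gen{Y,1,t}=g_td_{t-1}-g_{t-1}d_t$. Therefore
    \begin{equation}\label{eq:telescope}
        \sum_{t=2}^n\frac{\ell_{1t}(Y)}{d_{t-1}d_t}\,\gen{Y,1,t}=\sum_{t=2}^n\Big(\frac{g_t}{d_t}-\frac{g_{t-1}}{d_{t-1}}\Big)=0\,.
    \end{equation}
    The fractions on the left are positive, and so is $\gen{Y,1,2}=d_1$. Hence some $\gen{Y,1,b}$ is negative, and Lemma~\ref{lem:lift} applies.
\end{proof}

\begin{theorem}\label{thm:Ctilde}
    If $Z$ is a positive $4\times n$ matrix, then $\cA(Z)=\Gr(2,4)\cap\widetilde C(Z)$.
\end{theorem}

\begin{proof}
    One inclusion is in \eqref{eq:easy}. For the other, let $Y\neq0$ be decomposable and satisfy the Schubert facet inequalities. By Lemma~\ref{lem:facets} the numbers $\ell_{ij}(Y)$, for $1\leq i<j\leq n$, are non-negative. They are not all zero, since the $W_t$ span the dual of $\bR^4$. This time we deform the forms $W_t$. Set
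    \[
        W'_t:=\sum_{s=1}^n(G_\eps)_{ts}\,W_s\quad\text{for } 1\leq t\leq n\,,\qquad W'_{t+n}:=-W'_t\,.
    \]
    Lemma~\ref{lem:deform}(1), applied to the bivector with coordinates $\ell_{ij}(Y)$, gives $(W'_i\wedge W'_j)(Y)>0$ for all $1\leq i<j\leq n$.

    By \eqref{eq:HHH}, for small $\eps$ the common kernel of $W'_{t-1},W'_t,W'_{t+1}$ is one-dimensional, and it tends to $\bR Z_t$ as $\eps\to0$. Let $Z'_t$ be the orthogonal projection of $Z_t$ onto this kernel. Then $Z'_{t+n}=-Z'_t$ and $Z'\to Z$, so $Z'$ is positive for small $\eps$. The form $W'_t$ vanishes on $Z'_{t-1},Z'_t,Z'_{t+1}$, so it is a multiple of $x\mapsto\gen{x,Z'_{t-1},Z'_t,Z'_{t+1}}$. The factor is positive for small $\eps$, because both forms tend to $W_t$.

    Thus $Y$ satisfies the hypothesis of Lemma~\ref{lem:strict} for the matrix $Z'$, and $[Y]\in\cA(Z')$. Let $\eps\to0$ and apply Lemma~\ref{lem:deform}(2).
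\end{proof}

\begin{remark}
    For $n=4$, identity \eqref{eq:telescope} is the Pl\"ucker relation. For $n\geq5$, decomposability is essential to finding a negative twistor coordinate. Indeed, $Y=\sum_{t=1}^nZ_t\wedge Z_{t+1}$ has $\gen{Y,a,b}>0$ for all $1\leq a<b\leq n$, and a small push into the interior of the cone makes all $\ell_{ij}(Y)$ positive as well. So \cite[Lemma 6.10]{MP}, which excludes such points from all of $\bP^5$, has to be restricted to $\Gr(2,4)$. It is used only there, and \eqref{eq:telescope} proves the restricted statement.
\end{remark}

\section{Open problems}
\label{sec:open}

The proof suggests two questions that we have not pursued.

\begin{question}[Fewer Inequalities]
    The proof of Lemma~\ref{lem:strict} uses the positivity of only $2n-3$ of the forms $\ell_{ij}$, namely the $\ell_{t,t+1}$ and the $\ell_{1t}$. How few linear inequalities suffice to cut the closed set $\cA(Z)$ out of $\Gr(2,4)$?
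\end{question}

\begin{question}[Higher $k$]
    For $m=2$ and general $k$, the sign-flip description asks for $k$ sign changes in the sequence $\gen{Y,1,t}$. Is there an identity like \eqref{eq:telescope} which forces these sign changes when the forms $W_{i_1}\wedge\dots\wedge W_{i_k}$, built from the twist of $Z$, are positive on $Y$?
\end{question}

\end{document}
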